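\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[Derivations and Jordan automorphisms via traces]
{Derivations and Jordan automorphisms of finite-dimensional algebras via traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of three theorems of Bre\v sar on a finite-dimensional
algebra $A$. The first two describe the linear maps $D$ and $T$ for which
$xD(x)x$ and $T(x)^3-x^3$ are always sums of commutators. The third says that
local Jordan automorphisms of a simple algebra are Jordan automorphisms. The
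proofs use linear algebra and the reduced trace, and no theorems on Jordan maps.
The third theorem is deduced in a few lines, for finite and infinite fields at
once, from the existence of a trace that is invariant under all Jordan
automorphisms. We also remark that it remains true in characteristic $3$.
\end{abstract}

\maketitle

\section{Introduction}

Derivations and Jordan automorphisms can often be recognized by the identities
they satisfy. Bre\v sar \cite{B} discovered that on a finite-dimensional algebra
$A$ it may suffice to know a single identity, and only modulo the span $[A,A]$
of all commutators. He applied this to the local maps introduced by Kadison
\cite{K} and by Larson and Sourour \cite{LS}. The paper \cite{B} has three main
results. Our aim is to prove all three more simply, under their original
hypotheses.

Throughout, $A$ is a finite-dimensional associative algebra, not necessarily
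unital, over a field $F$ with $\chr(F)\ne2$. Section \ref{s2} deals with linear
maps $D:A\to A$ such that
\begin{equation}\label{cD}
xD(x)x\in[A,A]\quad\mbox{for all $x\in A$,}
\end{equation}
and Section \ref{s3} with linear maps $T:A\to A$ such that
\begin{equation}\label{cT}
T(x)^3-x^3\in[A,A]\quad\mbox{for all $x\in A$.}
\end{equation}

Theorem \ref{td} says that a map satisfying \eqref{cD} is an inner derivation
modulo the radical. The proof in \cite{B} goes through a theorem on Jordan
$(D,D)$-derivations of semiprime algebras and the innerness of derivations of
central simple algebras. We need neither: a test on matrices of rank one gives
$D(x)=ax+xb$ directly.

Theorem \ref{ta} describes the maps satisfying \eqref{cT} when $A$ is semisimple
and $\chr(F)\ne3$. The difficulty is to show that $T(1)$ is central. In \cite{B}
this is done by writing $T$ as a sum of two-sided multiplications, inverting an
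auxiliary operator, and testing on idempotents, the last step being attributed
to Chebotar. We keep the idea of testing on a spanning set, but use elements of
square $1$ and need no auxiliary operator. Herstein's theorem on Jordan
automorphisms and the Skolem--Noether theorem are also avoided.

The largest saving is in Theorem \ref{tl}, on local Jordan automorphisms of a
simple algebra. The obstacle here is that the Jordan automorphisms attached to
different points may act differently on the center. In \cite{B}, infinite fields
are handled by a covering argument and Theorem \ref{ta}. Finite fields require a
long separate argument with normal bases, a theorem on local Jordan
homomorphisms of matrix algebras, and rank computations. We remove the obstacle
by summing the reduced trace over the automorphisms of the center. No cases have
to be distinguished, and Theorem \ref{ta} is not used.

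The closest later work known to us is that of Alaminos, Bre\v sar, Extremera,
Godoy and Villena \cite{ABEGV}. It gives short proofs for a wider class of
algebras, but under additional hypotheses on the maps: $D(x)x\in[A,A]$ in
\cite[Theorem 3.1]{ABEGV}, and surjectivity and $T(1)=1$ in
\cite[Theorem 4.1]{ABEGV}. It does not treat the obstacle just described. The
last step in our proof of Theorem \ref{tl} is essentially the argument of
\cite[Theorem 4.1]{ABEGV}. The underlying principle, that a Jordan product can
be recovered from its trace forms, is classical; see \cite{CS,J}. The
linearizations below, and their use in proving linearity over the center, come
from \cite{B}.

\section{Derivations}\label{s2}

We write $[x,y]=xy-yx$ and $x\circ y=xy+yx$. Let us recall the textbook facts
that will be used (see, e.g., \cite[Sections 7 and 9]{R}).

Let $A$ be simple with center $Z$, and let $K$ be an algebraic closure of $Z$.
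Then $A$ is unital, and $A_K=K\otimes_ZA$ can be identified with $M_n(K)$. The
matrix trace restricts to a surjective $Z$-linear map $\tr:A\to Z$, the
\emph{reduced trace}. It satisfies $\tr(xy)=\tr(yx)$, its kernel is $[A,A]$, and
the form $\tr(xy)$ is nondegenerate. The $Z$-linear maps $A\to A$ are exactly
the maps $x\mapsto\sum_ia_ixb_i$, that is, the elements of the
\emph{multiplication algebra} $M(A)$.

If $A$ is semisimple, we define $\tr:A\to Z$ componentwise, and the last two
sentences remain true. Since $Z$ contains the unity of each simple component, a
$Z$-linear map leaves each component invariant. As $2x=(x+1)^2-x^2-1^2$, the
squares span $A$, and so
\begin{equation}\label{nd}
\tr(cx^2)=0\ \mbox{ for all $x\in A$}\quad\Longrightarrow\quad c=0.
\end{equation}
Finally, $M_n(K)$ is spanned by the rank-one idempotents $e_{ii}$ and
$e_{ii}+e_{ij}$, $i\ne j$. Since $(1-2e)^2=1$ for every idempotent $e$, it is
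also spanned by the elements of square $1$.

We begin with a lemma on matrices. Conditions on zero products such as the one
it involves are a familiar tool (see \cite{Z}); the proof given here is direct.

\begin{lemma}\label{lm}
Let $K$ be a field with $\chr(K)\ne2$, and let $D:M_n(K)\to M_n(K)$ be a
$K$-linear map such that $\tr(D(x)y^2)=0$ whenever $xy=yx=0$. Then there are
$a,b\in M_n(K)$ such that $D(x)=ax+xb$ for all $x$.
\end{lemma}

\begin{proof}
Write $D(x)=\sum_ip_ixq_i$, where $p_1=1,p_2,\dots,p_{n^2}$ is a basis of
$M_n(K)$. It suffices to show that $q_i$ is a scalar matrix for $i\ge2$.

Fix a column $w\ne0$ and a row $f$ with $fw=0$, and put $c=\sum_i(fq_iw)p_i$.
Then $D(vf)w=cv$ for every column $v$. Let $g$ be a row with $gw\ne0$. If
$gv=0$, then $x=vf$ and $y=wg$ satisfy $xy=yx=0$ and $y^2=(gw)y$, whence
$$0=\tr(D(x)y)=gD(vf)w=gcv.$$
Therefore $gc\in Kg$. That is, every row outside the hyperplane
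$\{g\,|\,gw=0\}$ is an eigenvector of $c$. If $g$ and $h$ are two such rows,
then so is $g+h$ or $g-h$, and hence $g$ and $h$ have the same eigenvalue. These
rows span the space of all rows, so $c$ is scalar.

Consequently, $fq_iw=0$ for $i\ge2$ whenever $fw=0$. Thus $q_iw\in Kw$ for every
$w$, and $q_i$ is scalar.
\end{proof}

The following is \cite[Theorem 2.3]{B}.

\begin{theorem}\label{td}
Suppose that $A$ is a finite-dimensional algebra over a field of characteristic
different from $2$, and that $D:A\to A$ is a linear map satisfying \eqref{cD}.
Then there is an $a\in A$ such that $D(x)-[a,x]\in\rad(A)$ for all $x\in A$.
\end{theorem}

\begin{proof}
Let $x\mapsto\bar x$ be the quotient map onto the semisimple algebra
$\bar A=A/\rad(A)$, which we may assume to be nonzero, and let $Z$ be the center
of $\bar A$. By \eqref{cD}, $\tr\big(\overline{D(x)}\,\bar x^2\big)=0$.
Substituting $x\pm y$ for $x$ and subtracting, we get
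\begin{equation}\label{lin}
\tr\big(\overline{D(y)}\,\bar x^2\big)
=-\tr\big(\overline{D(x)}\,(\bar x\circ\bar y)\big)
\quad\mbox{for all $x,y\in A$.}
\end{equation}
The right-hand side is a $Z$-linear function of $\bar y$. By \eqref{nd},
$\overline{D(y)}$ is therefore also a $Z$-linear function of $\bar y$. In other
words, $D$ induces a $Z$-linear map of $\bar A$, and we have to show that this
map is an inner derivation. Passing to a simple component of $\bar A$, we may
assume that $A$ is simple and $D$ is $Z$-linear.

In coordinates with respect to a $Z$-basis of $A$, $\tr(D(x)x^2)$ is a cubic
form that vanishes at every point with coordinates in $Z$. Evaluation at the
basis vectors shows that it has degree at most $2$ in each variable. As
$|Z|\ge3$, it is the zero polynomial. Hence the $K$-linear extension of $D$
satisfies $\tr(D(x)x^2)=0$ on all of $A_K=M_n(K)$.

Linearizing as in \eqref{lin}, we have $\tr(D(x)y^2)=-\tr(D(y)(x\circ y))$ on
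$A_K$. Lemma \ref{lm} thus gives $a,b\in A_K$ with $D(x)=ax+xb$. For every
idempotent $e\in A_K$,
$$\tr((a+b)e)=\tr(D(e)e^2)=0,$$
so $b=-a$ and $D(x)=[a,x]$. Finally, take a $Z$-linear map $\lambda:K\to Z$ with
$\lambda(1)=1$. Applying $\lambda\otimes{\rm id}_A$ to the equations
$D(x)=[a,x]$, $x\in A$, replaces $a$ by an element of $A$.
\end{proof}

\section{Jordan automorphisms and local Jordan automorphisms}\label{s3}

A \emph{Jordan automorphism} of $A$ is an $F$-linear bijection $J:A\to A$ that
preserves $\circ$, or equivalently, preserves squares. It also preserves cubes,
because $2x^3=x\circ x^2$. The next lemma is a standard property of the reduced
trace. We include an elementary proof.

\begin{lemma}\label{lt}
Let $A$ be simple with center $Z$, and let $J$ be a Jordan automorphism of $A$.
Then $J$ restricts to a field automorphism $\sigma$ of $Z$, and
$\tr(J(x))=\sigma(\tr(x))$ for all $x\in A$.
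\end{lemma}

\begin{proof}
Let $z\in Z$ and $c=J(z)$. The identity
$[[z,x],y]=z\circ(x\circ y)-x\circ(z\circ y)$ shows that $[c,A]\subseteq Z$.
Thus both $[c,x]$ and $c[c,x]=[c,cx]$ lie in the field $Z$ for every $x$, which
forces $c\in Z$. Hence $J(Z)=Z$ by finite dimensionality. Applying $J$ to
$z\circ x=2zx$ now gives $J(zx)=J(z)J(x)$. In particular, $\sigma=J|_Z$ is a
field automorphism.

Extend $\sigma$ to an automorphism of $K$, and extend $J$ to $A_K=M_n(K)$ by
$J(k\otimes x)=\sigma(k)\otimes J(x)$. This is a $\sigma$-semilinear bijection
that preserves $\circ$. An idempotent $e$ has rank one exactly when the space
$eA_Ke=\{x\,|\,e\circ x=2x\}$ is one-dimensional, so $J$ preserves rank-one
idempotents. Writing $x=\sum_ik_ie_i$ with $k_i\in K$ and rank-one idempotents
$e_i$, we obtain $\tr(J(x))=\sum_i\sigma(k_i)=\sigma(\tr(x))$.
\end{proof}

Both remaining proofs use the following observation. Let $\chr(F)\ne3$, and let
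$\tau$ be an $F$-linear map on $A$ with $\tau(xy)=\tau(yx)$. The complete
linearization of $\tau(x^3)$ is $3\tau((x\circ y)w)$. Hence, if a linear map $T$
satisfies $\tau(T(x)^3)=\tau(x^3)$ for all $x\in A$, then
\begin{equation}\label{tri}
\tau\big((T(x)\circ T(y))T(w)\big)=\tau\big((x\circ y)w\big)
\quad\mbox{for all $x,y,w\in A$.}
\end{equation}

We can now prove \cite[Theorem 3.3]{B}.

\begin{theorem}\label{ta}
Suppose that $A$ is a finite-dimensional semisimple algebra with center $Z$ over
a field of characteristic different from $2$ and $3$. A linear map $T:A\to A$
satisfies \eqref{cT} if and only if $T=\alpha J$, where $J\in M(A)$ is a Jordan
automorphism, $\alpha\in Z$, and $\alpha^3=1$.
\end{theorem}

\begin{proof}
Condition \eqref{cT} says that $\tr(T(x)^3)=\tr(x^3)$ for all $x$. A Jordan
automorphism $J\in M(A)$ is $Z$-linear, so Lemma \ref{lt}, applied to each simple
component, shows that it preserves $\tr$. This proves the ``if'' part.

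Conversely, assume \eqref{cT}. Then \eqref{tri} holds with $\tau=\tr$, and in
particular $\tr(T(x)^2T(w))=\tr(x^2w)$. By \eqref{nd}, $T$ is injective, hence
bijective. For $z\in Z$ the same identity gives
$\tr\big(T(x)^2(T(zw)-zT(w))\big)=0$, so $T$ is $Z$-linear by \eqref{nd}. Thus
$T\in M(A)$, and we may assume that $A$ is simple.

Extend $T$ to a $K$-linear bijection of $A_K=M_n(K)$. Being trilinear,
\eqref{tri} holds on $A_K$. By nondegeneracy of the trace form, it yields
\begin{equation}\label{iff}
x\circ y=x'\circ y'\quad\Longleftrightarrow\quad
T(x)\circ T(y)=T(x')\circ T(y').
\end{equation}
Put $\alpha=T(1)$. The map $x\mapsto1\circ x$ is injective, so by \eqref{iff} the
map $x\mapsto\alpha\circ x$ is injective too. If $s^2=1$, then \eqref{iff} gives
$T(s)^2=\alpha^2$, so $\alpha^2$ commutes with $T(s)$. These elements $T(s)$ span
$A_K$, and therefore
$$\alpha\circ[\alpha,x]=[\alpha^2,x]=0\quad\mbox{for all $x\in A_K$.}$$
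Hence $[\alpha,x]=0$, and $\alpha$ is a nonzero element of $Z$.

Since $x\circ x=1\circ x^2$, \eqref{iff} now gives $T(x)^2=\alpha T(x^2)$. Thus
$J=\alpha^{-1}T\in M(A)$ is a Jordan automorphism. Finally, \eqref{tri} with
$x=y=1$ and Lemma \ref{lt} give $\tr(w)=\alpha^3\tr(J(w))=\alpha^3\tr(w)$ for all
$w\in A$, so $\alpha^3=1$.
\end{proof}

A linear map $T:A\to A$ is a \emph{local Jordan automorphism} if for every
$x\in A$ there is a Jordan automorphism $T_x$ with $T(x)=T_x(x)$. Our last
theorem is \cite[Theorem 3.11]{B}.

\begin{theorem}\label{tl}
Suppose that $A$ is a finite-dimensional simple algebra over a field $F$ of
characteristic different from $2$ and $3$. If $T$ is a local Jordan automorphism
of $A$, then $T$ is a Jordan automorphism.
\end{theorem}

\begin{proof}
Let $G$ be the finite group of all $F$-linear automorphisms of the center $Z$,
and define
$$\tau(x)=\sum_{\gamma\in G}\gamma(\tr(x)).$$
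This map is $F$-linear and satisfies $\tau(xy)=\tau(yx)$. It is nonzero, since
$\tr(A)=Z$ and distinct field automorphisms are linearly independent (Dedekind's
lemma). The set $\{c\in A\,|\,\tau(cA)=0\}$ is thus a proper ideal of $A$, and so
it is zero.

By Lemma \ref{lt}, a Jordan automorphism only permutes the summands of $\tau$.
Hence
$$\tau(T(x)^3)=\tau(T_x(x^3))=\tau(x^3)\quad\mbox{for all $x\in A$,}$$
and \eqref{tri} holds. Moreover, $T(1)=T_1(1)=1$, and $T$ is bijective because
$T_x(x)=0$ implies $x=0$. Applying \eqref{tri} to the pairs $(x,x)$ and $(1,x^2)$,
we obtain
$$\tau\big(T(x)^2T(w)\big)=\tau(x^2w)=\tau\big(T(x^2)T(w)\big)
\quad\mbox{for all $x,w\in A$.}$$
Therefore $T(x)^2=T(x^2)$.
\end{proof}

This completes the proofs of the three theorems. We close with a supplement that
goes beyond \cite{B}.

\begin{remark}
Theorem \ref{tl} also holds if $\chr(F)=3$. Only the derivation of \eqref{tri}
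has to be changed.

By the theorem of Herstein \cite{H} and Smiley \cite{S}, a Jordan automorphism
$J$ of a simple algebra of characteristic not $2$ is an automorphism or an
antiautomorphism. By the Skolem--Noether theorem, its extension to $M_n(K)$ from
the proof of Lemma \ref{lt} sends $x$ to a conjugate of $\sigma(x)$ or of its
transpose, where $\sigma$ acts entrywise. Extend each $\gamma\in G$ to $K$, and
for $x\in A$ let $\rho(x)$ be the block diagonal matrix with blocks $\gamma(x)$,
$\gamma\in G$. Then $\rho$ is an $F$-algebra homomorphism whose trace is $\tau$.
The characteristic polynomial of $\rho(x)$ is $\prod_{\gamma\in G}\gamma(\chi_x)$,
where $\chi_x\in Z[t]$ is the reduced characteristic polynomial of $x$. Since
$\chi_{J(x)}=\sigma(\chi_x)$, this product is unchanged when $x$ is replaced by
$J(x)$, and hence when $x$ is replaced by $T(x)$.

Thus $T$ preserves the first three elementary symmetric functions of the
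eigenvalues of $\rho(x)$. Their complete linearizations are $\tau(x)$,
$\tau(x)\tau(y)-\tau(xy)$, and
$$\tau(x)\tau(y)\tau(w)-\tau(x)\tau(yw)-\tau(y)\tau(xw)-\tau(w)\tau(xy)
+\tau((x\circ y)w).$$
(By Newton's formulas these expressions are correct for integer matrices, hence
over every field.) So $T$ preserves, in turn, $\tau(x)$, $\tau(xy)$, and
$\tau((x\circ y)w)$. This is \eqref{tri}.
\end{remark}

\end{document}
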